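\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\gm}{{\mathbf G}_m}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\X}{{\mathscr X}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Nis}{\operatorname{Nis}}
\newcommand{\Lmot}{\mathrm{L}_{\mathrm{mot}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
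\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{problemintro}[thmintro]{Problem}
\theoremstyle{remark}
\newtheorem{remintro}[thmintro]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{subsection}

\title{{\bf Splitting torsors on smooth affine varieties and \\
$\aone$-homotopy sheaves of exceptional groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analog of Serre's splitting theorem for every split, simply connected, almost simple group $G$: a generically trivial $G$-torsor on a smooth affine variety reduces to a proper Levi subgroup when the rank of $G$ exceeds the dimension. Over an algebraically closed field of characteristic different from $2$, and outside type $D$, the rank may equal the dimension. We also compute the third $\aone$-homotopy sheaf of $F_4$ up to motivic cohomology sheaves of weight two. We deduce that, over the same fields, the second Chern class classifies generically split Albert algebras on smooth affine varieties of dimension at most $5$.
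\end{abstract}

\setcounter{tocdepth}{1}
\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Let $G$ be a split almost simple group of rank $n$ over a field $k$, and let $X$ be a smooth affine $k$-variety of dimension $d$. When does a $G$-torsor on $X$ reduce to a proper Levi subgroup? Over a field this is the question of isotropy, which belongs to Galois cohomology. We set that part of the problem aside by considering torsors that are trivial at the generic point. What remains depends on the geometry of $X$, and one expects a positive answer when $n$ is large compared with $d$.

For $SL_{n+1}$ the expectation is confirmed by Serre's theorem that a vector bundle of rank greater than $d$ has a trivial summand \cite{Serre}. Its symplectic and orthogonal counterparts can be found in the work of Bass \cite{Bass} and Roy \cite{Roy}. The orthogonal case is the most demanding of the three, and requires $n>d$. Over an algebraically closed field one can often go further, as Murthy's theorem on bundles of rank $d$ illustrates \cite{Murthy}.

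Morel \cite{Morel} and Asok--Fasel \cite{AFThreefolds,AFSplitting} studied the splitting of vector bundles by obstruction theory in the $\aone$-homotopy category. The representability theorem of Asok--Hoyois--Wendt \cite{AHWII} made this theory available for generically trivial torsors under any split group. It has been applied to $G_2$, that is, to octonion algebras \cite{AHWOctonion}, and to spin groups \cite{Wendt}. The reduction of structure group for $F_4$, $E_6$ and $E_7$ is proposed as a further application in \cite{AHWIII}. The computation of $\aone$-fundamental groups by Morel--Sawant \cite{MorelSawant} settles the case of surfaces for all groups. To our knowledge, the following problem has remained open for the four large exceptional groups.

\begin{problemintro}
Does Serre's theorem hold in every type under the hypothesis $n>d$? Can the hypothesis be weakened over an algebraically closed field?
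\end{problemintro}

We answer both questions for simply connected groups.

\begin{thmintro}[See Subsections \ref{ss:classical}--\ref{ss:typeE}]
\label{thmintro:splitting}
Let $k$ be an infinite perfect field, let $G$ be a split, simply connected, almost simple $k$-group of rank $n$, and let $X$ be a smooth affine $k$-variety of dimension $d$. Assume one of the following.
\begin{enumerate}[i)]
\item One has $n>d$.
\item One has $n=d$, the field $k$ is algebraically closed of characteristic different from $2$, and $G$ is not of type $D_n$ with $n\geq 4$.
\end{enumerate}
Then every generically trivial $G$-torsor on $X$ is induced from a generically trivial torsor under the derived group of a proper Levi subgroup.
\end{thmintro}

Applying (i) repeatedly, one reduces any such torsor to a Levi subgroup whose simple factors have rank at most $d$. As a bound valid for all types and fields, (i) is optimal (Example \ref{ex:sharp}). For the classical groups and $G_2$ the theorem is known or follows by standard arguments, which we include. Its content lies in the types $F_4$, $E_6$, $E_7$ and $E_8$.

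In type $F_4$ we obtain a classification. Recall that $F_4$-torsors correspond to Albert algebras, the exceptional Jordan algebras of rank $27$ \cite{GPR}. A generically split Albert algebra on $X$ has a second Chern class in $CH^2(X)$; we use the primitive class $c$ of Subsection \ref{ss:c}, rather than the Chern class of the underlying module.

\begin{thmintro}[See Subsection \ref{ss:albert}]
\label{thmintro:albert}
Let $X$ be a smooth affine variety of dimension at most $5$ over an algebraically closed field of characteristic different from $2$. Then $c$ is a bijection from the set of isomorphism classes of generically split Albert algebras on $X$ to $CH^2(X)$. If $\dim X\leq 3$, this holds over any infinite perfect field.
\end{thmintro}

Let us explain what is different about the exceptional groups. If $L$ is the derived group of a Levi subgroup, the obstructions to reduction lie in the groups $H^{i+1}_{\Nis}(X,\bpi_i^{\aone}(G/L))$. For a classical group one can choose $L$ so that $G/L$ is $(n-2)$-connected, and (i) follows for reasons of dimension. By contrast, $E_6/Spin_{10}$ has a non-trivial fourth homotopy sheaf, so the case $d=6$ involves two successive obstructions.

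We do not evaluate these obstructions directly. We map both $BL$ and $BG$ to the motivic Eilenberg--Mac Lane space $K(\Z(2),4)$ and compare the homotopy fibers $\F_L$ and $\F_G$. By a theorem of Bachmann \cite{Bachmann}, the contractions of their homotopy sheaves are homotopy sheaves of affine Grassmannians, whose small Schubert varieties are quadrics and projective spaces. Contraction loses the birational part of a sheaf, but we show that $\F_G$ has no reduced cohomology with birational coefficients, and this recovers its first homotopy sheaf. For $F_4$ the outcome is as follows.

\begin{thmintro}[See Theorem \ref{thm:F4}]
\label{thmintro:F4}
Over an infinite perfect field, $\bpi_2^{\aone}(F_4)\cong\bH^1(\Z(2))$, and there is an exact sequence
\[
\bH^{-1}(\Z(2))\longrightarrow \K^{MW}_5/h\longrightarrow \bpi_3^{\aone}(F_4)\longrightarrow \bH^0(\Z(2))\longrightarrow 0.
\]
\end{thmintro}

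Here $\bH^q(\Z(2))$ is a motivic cohomology sheaf and $h=1+\langle -1\rangle$ is the hyperbolic form. In characteristic different from $2$, the sheaf $\K^{MW}_5/h$ is the fifth power $\bI^5$ of the fundamental ideal.

\begin{remintro}
Reading the low homotopy groups of a Lie group from the Schubert cells of its loop space is an idea of Bott \cite{Bott} and Bott--Samelson \cite{BottSamelson}. The principle that $\gm$-loops detect connectivity for suitably effective objects appears in the work of Bachmann--Yakerson \cite{BachmannYakerson} and Asok--Bachmann--Hopkins \cite{ABH}. We prove the elementary form of it that we need.
\end{remintro}

\begin{remintro}
In type $D_n$ with $n=d$, an Euler class obstructs splitting off a hyperbolic plane, and we do not treat that case. Nor do we claim that the bounds of Theorem \ref{thmintro:splitting} are optimal for each group separately. For instance, over the fields in (ii), our proof reduces $F_4$-torsors to $Spin_7$ in dimension $5$ as well.
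\end{remintro}

\subsubsection*{Description of the contents}
Section \ref{s:prelim} fixes notation and records two vanishing results. Section \ref{s:birational} constructs $\F_G$ and relates it to the affine Grassmannian. Section \ref{s:flag} computes homotopy sheaves of flag varieties, finite and affine, from their Schubert cells. Section \ref{s:exceptional} applies these computations to the exceptional groups. Section \ref{s:obstruction} contains the obstruction theory and the proofs of Theorems \ref{thmintro:splitting} and \ref{thmintro:albert}.

\section{Preliminaries and conventions}
\label{s:prelim}
This section collects the results from $\aone$-homotopy theory on which we rely. The base field $k$ is always infinite and perfect, and varieties are irreducible. Whenever $k$ is said to be algebraically closed, its characteristic is also assumed to be different from $2$.

\subsection{Homotopy sheaves and contractions}
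A \emph{space} is a Nisnevich sheaf of homotopy types on smooth $k$-schemes. Colimits are homotopy colimits, and $\Lmot$ denotes $\aone$-localization. We abbreviate $\bpi_i^{\aone}$ to $\bpi_i$; connectivity always refers to these sheaves. Cohomology is Nisnevich cohomology unless indicated otherwise. The letter $\bA$ stands for a strictly $\aone$-invariant sheaf, and $\bA_{-j}$ for its $j$-fold contraction. We put $T^n=S^n\wedge\gm^{\wedge n}$. The following facts are due to Morel \cite{Morel}.
\begin{enumerate}
\item[(M1)] For $i\geq 2$ the sheaf $\bpi_i(\X)$ is strictly $\aone$-invariant, and the Postnikov truncations of a connected $\aone$-local space are $\aone$-local. Hence the absolute and relative Hurewicz theorems hold. In particular, if $\X$ is simply connected, $n\geq 2$, and $H^i(\X,\bA)=0$ for $0<i<n$ and all $\bA$, then $\X$ is $(n-1)$-connected and $H^n(\X,\bA)=\Hom(\bpi_n(\X),\bA)$.
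\item[(M2)] Contraction is exact, and $\bpi_i(\Omega_{\gm}\Lmot\X)=\bpi_i(\X)_{-1}$ for connected $\X$. For $n\geq 1$ one has $(\K^{MW}_n)_{-1}=\K^{MW}_{n-1}$ and $\Hom(\K^{MW}_n,\bA)=\bA_{-n}(k)$. Thus $\K^{MW}_n$ is projective among strictly $\aone$-invariant sheaves, and for $n\geq 2$ contraction identifies $\Hom(\K^{MW}_n,\bA)$ with $\Hom(\K^{MW}_{n-1},\bA_{-1})$.
\item[(M3)] The reduced cohomology of $S^i\wedge\gm^{\wedge j}$ with coefficients in $\bA$ is $\bA_{-j}(k)$, placed in degree $i$. The space $\A^n\setminus 0\simeq S^{n-1}\wedge\gm^{\wedge n}$ is $(n-2)$-connected.
\item[(M4)] The Rost--Schmid complex computes the cohomology of a smooth scheme $U$. If $W\subset U$ is smooth and closed, of codimension $r$ and with normal bundle $N$, then $H^i_W(U,\bA)=H^{i-r}(W,\bA_{-r}(\det N))$.
\item[(M5)] A $\gm$-torsor $\widetilde{\X}\to\X$ gives an $\aone$-fiber sequence $\widetilde{\X}\to\X\to B\gm$.
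\end{enumerate}

The space $K(\Z(n),p)$ represents $H^p(-,\Z(n))$, and its $i$-th homotopy sheaf is $\bH^{p-i}(\Z(n))$. We use the following standard properties \cite{MVW}: $\bH^q(\Z(n))=0$ for $q>n$, $\bH^2(\Z(2))=\K^M_2$, $\Z(1)=\gm[-1]$, and
\[
\bH^q(\Z(n))_{-1}=\bH^{q-1}(\Z(n-1))\qquad(n\geq 1).
\]

\subsection{Torsors and classifying spaces}
\label{ss:torsors}
Let $G$ be split, semisimple and simply connected, and let $BG$ be its Nisnevich classifying space. A $G$-torsor on a smooth variety is generically trivial if and only if it is Nisnevich locally trivial \cite{CTO}. If $X$ is smooth and affine, then \cite{AHWII} gives a natural bijection
\[
H^1_{\Nis}(X,G)\cong[X,BG]_{\aone}.
\]
The group $G$ is $\aone$-connected, so $BG$ is simply connected and $\Omega\Lmot BG\simeq\Lmot G$.

Let $P\subset G$ be a maximal parabolic subgroup, and let $L$ be the derived group of a Levi subgroup of $P$. Then $L$ is again simply connected, and $G\to G/L$ is Zariski locally trivial. By \cite{AHWII} there is an $\aone$-fiber sequence
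\begin{equation}
\label{eqn:fiber}
G/L\longrightarrow BL\longrightarrow BG.
\end{equation}
The variety $G/L$ is an affine space bundle over the $\gm$-torsor attached to the ample generator of $\operatorname{Pic}(G/P)$. We call this torsor the \emph{punctured cone} over $G/P$.

\subsection{Two vanishing results}
Both lemmas below follow arguments of Asok--Fasel \cite[\S 5]{AFThreefolds}, \cite[\S 6]{AFSplitting}. We use the isomorphism $\K^{MW}_n/h\cong\bI^n$ and the fact that $\K^{MW}_n\to\K^M_n$ has kernel $\bI^{n+1}$ \cite{MorelPuissances}.

\begin{lem}
\label{lem:top}
Let $k$ be algebraically closed, and let $X$ be smooth and affine of dimension $d\geq 2$. If $\bA_{-d}(k)$ is a torsion group, then $H^d(X,\bA)=0$.
\end{lem}

\begin{proof}
By (M4), the group $H^d(X,\bA)$ is generated by the images of the groups $H^d_x(X,\bA)\cong\Hom(\K^{MW}_d,\bA)$, where $x$ runs through the closed points. These identifications are natural in $\bA$. Therefore the pairing
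\[
H^d(X,\K^{MW}_d)\otimes\Hom(\K^{MW}_d,\bA)\longrightarrow H^d(X,\bA)
\]
is onto. The sheaf $\bI^{d+1}$ vanishes on $X$, so the first factor is $CH^d(X)$, which is divisible. The second factor is torsion, so the tensor product is zero.
\end{proof}

\begin{lem}
\label{lem:I5}
Let $k$ be algebraically closed, and let $X$ be smooth and affine of dimension at most $5$. Then $H^4(X,\K^{MW}_5/h)=0$.
\end{lem}

\begin{proof}
As $\bI^6$ vanishes on $X$, the Milnor conjecture \cite{OVV} identifies the restriction of $\bI^5$ with the unramified cohomology sheaf $\mathcal H^5(\Z/2)$. The terms $H^p(X,\mathcal H^q(\Z/2))$ of the Bloch--Ogus spectral sequence vanish unless $p\leq q\leq 5$. No non-zero differential enters or leaves the term $(p,q)=(4,5)$. That term is therefore a subquotient of $H^9_{\text{\'et}}(X,\Z/2)$, which is zero since $X$ is affine.
\end{proof}

\section{Birational sheaves and the second Chern class}
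\label{s:birational}
We first isolate a class of spaces whose connectivity can be tested after one contraction. We then show that the fiber of the second Chern class belongs to this class.

\subsection{Acyclic spaces}
Call $\bA$ \emph{birational} if $\bA_{-1}=0$. For such a sheaf and a smooth variety $U$, (M4) gives $\bA(U)=\bA(k(U))$ and $H^i(U,\bA)=0$ for $i>0$. A map of spaces is a \emph{$b$-equivalence} if it induces isomorphisms on $H^*(-,\bA)$ for all birational $\bA$. A space is \emph{acyclic} if its map to the point is a $b$-equivalence.

\begin{lem}
\label{lem:bequiv}
The $b$-equivalences include $\aone$-weak equivalences and dense open immersions of smooth schemes. They are stable under colimits and finite products. For every split reductive group $G$, the spaces $G$ and $BG$ are acyclic.
\end{lem}

\begin{proof}
The first sentence and stability under colimits are immediate. Let $U$ be smooth, let $\bA$ be birational, and put $\bA^U=\bA(-\times U)$. Since $H^i(V\times U,\bA)=0$ for all smooth $V$ and all $i>0$, the internal mapping space from $U$ to $K(\bA,n)$ is $K(\bA^U,n)$. Thus $\bA^U$ is strictly $\aone$-invariant, and it is clearly birational. It follows that $-\times U$ preserves $b$-equivalences. Every space is a colimit of smooth schemes, so the same is true with any space in place of $U$.

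Finally, $G$ is a rational variety, and $BG$ is the realization of a simplicial space whose terms are powers of $G$.
\end{proof}

The next lemma is a form of the effectivity of motivic cohomology studied by Voevodsky \cite{Voevodsky} and Levine \cite{Levine}. We give a direct proof.

\begin{lem}
\label{lem:Kacyclic}
The space $K(\Z(2),3)$ is acyclic.
\end{lem}

\begin{proof}
Let $M$ and $N$ be the sheaves of effective finite correspondences to $\A^2\setminus 0$ and to $\A^2$, respectively. Pullback of such correspondences preserves effectivity and commutes with taking supports \cite{SV}. Let $V\subset N\times\A^2$ be the subsheaf of pairs $(z,a)$ for which the graph of $a$ misses the support of $z$. Translation by $-a$ identifies $V$ with $M\times\A^2$.

For a section $z:U\to N$, the fiber product $V\times_N U$ is the complement of the support of $z$ in $U\times\A^2$. This is a dense open subscheme, so its projection to $U$ is a $b$-equivalence. Writing $N$ as a colimit of smooth schemes, and using that colimits are stable under base change, we find that $V\to N$ is a $b$-equivalence. Scaling in $\A^2$ shows that the degree $N\to\N$ is an $\aone$-homotopy equivalence. Hence the degree $M\to\N$ is a $b$-equivalence.

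The group completion of a free commutative monoid is the homotopy quotient of its square by the diagonal action. Indeed, the components of the associated translation category are filtered posets. This homotopy quotient is a bar construction whose terms are powers of the monoid. By Lemma \ref{lem:bequiv}, the degree $\Z_{tr}(\A^2\setminus 0)\to\Z$ is therefore a $b$-equivalence, and its fiber over $0$ is acyclic. The $\aone$-localization of that fiber is $K(\Z(2),3)$ by \cite[Corollary 15.3]{MVW}.
\end{proof}

\begin{lem}
\label{lem:detect}
Let $\X$ be acyclic and simply connected, and let $n\geq 2$. Suppose that $\bpi_i(\X)_{-1}=0$ for $2\leq i<n$. Then $\X$ is $(n-1)$-connected, and
\[
\Hom(\bpi_n(\X),\bA)=\Ext^1(\bpi_n(\X),\bA)=0
\]
for every birational $\bA$. In particular, a morphism from a strictly $\aone$-invariant sheaf to $\bpi_n(\X)$ is onto as soon as its contraction is onto.
\end{lem}

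\begin{proof}
If $\X$ is $(i-1)$-connected with $2\leq i<n$, then $\bA=\bpi_i(\X)$ is birational and $\Hom(\bA,\bA)=H^i(\X,\bA)=0$. This proves the connectivity statement by induction.

The first non-zero reduced homology sheaf of $\Lmot\X$ is now $\bpi_n(\X)$, in degree $n$, unless that sheaf also vanishes. The universal coefficient spectral sequence identifies $\Hom(\bpi_n(\X),\bA)$ with $H^n(\X,\bA)$ and embeds $\Ext^1(\bpi_n(\X),\bA)$ in $H^{n+1}(\X,\bA)$. Both cohomology groups are zero. For the last assertion, take $\bA$ to be the cokernel.
\end{proof}

\subsection{The fiber of the second Chern class}
\label{ss:c}
In this subsection $G$ is split, simply connected, almost simple and not of symplectic type (so $SL_2$ is excluded). Morel and Sawant prove that $\bpi_1(G)\cong\K^M_2$, and that a long root subgroup $SL_2\subset G$ induces an epimorphism on $\bpi_1$ \cite{MorelSawant}. Fix such an isomorphism; it is unique up to sign, because $\Hom(\K^M_2,\K^M_2)=\Z$. Let $\Gr_G$ be the affine Grassmannian. Bachmann \cite{Bachmann} constructs an equivalence
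\[
\Omega_{\gm}\Lmot G\simeq\Lmot\Gr_G,
\]
which by its construction is natural in $G$.

\begin{prop}
\label{prop:F}
The Postnikov map $BG\to K(\K^M_2,2)$ has a unique pointed lift
\[
c:BG\longrightarrow K(\Z(2),4).
\]
The $\aone$-homotopy fiber $\F_G$ of $c$ is simply connected and acyclic. Moreover, $\bpi_2(\F_G)_{-1}=0$, and
\[
\bpi_i(\F_G)_{-1}\cong\bpi_i(BG)_{-1}\cong\bpi_{i-1}(\Gr_G)\qquad(i\geq 3).
\]
\end{prop}

\begin{proof}
The sheaves $\bH^q(\Z(2))$ with $q\leq 1$ are birational. Hence $K(\Z(2),4)$ is the fiber of a map from $K(\K^M_2,2)$ to a simply connected space with birational homotopy sheaves. Since $BG$ is acyclic, the space of pointed maps from $BG$ to the latter is contractible. This gives the lift and its uniqueness.

The map $c$ is an isomorphism on $\bpi_2$, so $\F_G$ is simply connected. The contracted long exact sequence, (M2) and Bachmann's equivalence give the remaining formulas. Finally, $\F_G\to\Lmot BG$ has fiber $K(\Z(2),3)$. Thus $\F_G$ is the realization of a simplicial space with terms $K(\Z(2),3)\times(\Lmot G)^j$. These terms are acyclic by Lemmas \ref{lem:bequiv} and \ref{lem:Kacyclic}.
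\end{proof}

Suppose that $L\subset G$ is a subgroup of the same kind, generated by root subgroups and containing a long root subgroup $SL_2$ of $G$. Then $\bpi_1(L)\to\bpi_1(G)$ is a surjective endomorphism of $\K^M_2$, hence an isomorphism. We normalize $c$ for $L$ to be the restriction of $c$ for $G$, and obtain a map $\F_L\to\F_G$. For $L=SL_r$ with $r\geq 3$, the class $c$ is the usual second Chern class up to sign.

\section{Some homotopy sheaves of flag varieties}
\label{s:flag}
We show here that the low homotopy sheaves of a flag variety are controlled by its Schubert varieties of small dimension. In the cases of interest these are quadrics and projective spaces, for which direct computation is possible.

\subsection{Attaching Schubert cells}
Let $Z$ be either $G/P$, with $P$ a maximal parabolic subgroup, or $\Gr_G$. Its Schubert cells $C_w\cong\A^{\ell(w)}$ are indexed by minimal coset representatives $w$, partially ordered by the Bruhat order. Write $e_w$ for the torus-fixed point of $C_w$, and $S_w$ for the opposite cell through $e_w$. Let $U_w$ be the translate by $w$ of the open opposite cell. We recall the standard local structure; see \cite[Lemma A.4]{KL} for $G/P$ and \cite{Faltings,dCHL} for $\Gr_G$.
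\begin{enumerate}[a)]
\item Each field-valued point of $Z$ lies in exactly one $S_w$. The cell $S_w$ is closed in $U_w$, and $U_w$ meets $S_v$ only if $v\leq w$.
\item There is a subgroup $N_w\cong\A^{\ell(w)}$ of the Borel or Iwahori subgroup such that $C_w=N_we_w$ and the action map $N_w\times S_w\to U_w$ is an isomorphism.
\item There is an action of $\gm$ on $Z$ that preserves all Schubert varieties and extends to a contraction $\A^1\times U_w\to U_w$ onto $e_w$.
\end{enumerate}
For (c) in the affine case, the open opposite cell is the kernel of $G(R[t^{-1}])\to G(R)$. One substitutes $st^{-1}$ for $t^{-1}$ and conjugates by $w$. In the finite case one uses a cocharacter defining $P$.

We assume from now on that the cells of dimension at most $2$ form a copy of $\PP^2$. This holds in every case to which we apply the next proposition.

\begin{prop}
\label{prop:cells}
The space $Z$ is connected and $\bpi_1(Z)=\gm$. Let $\widetilde Z\to Z$ be the $\gm$-torsor giving its universal cover. Let $Y\subset Z$ be a finite union of Schubert varieties containing all cells of dimension at most $n$, where $n\geq 2$, and let $\widetilde Y$ be its preimage in $\widetilde Z$.
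\begin{enumerate}[i)]
\item The map $\bpi_i(Y)\to\bpi_i(Z)$ is an isomorphism for $i<n$ and an epimorphism for $i=n$.
\item There is an exact sequence, natural in $\bA$,
\[
0\to H^n(\widetilde Z,\bA)\to H^n(\widetilde Y,\bA)\to\bigoplus_w\bigl(\bA_{-n-1}(k)\oplus\bA_{-n-2}(k)\bigr),
\]
where $w$ runs through the cells of dimension $n+1$ not contained in $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
List the cells as $w_0,w_1,\ldots$, first those of $Y$ by increasing dimension and then the others by increasing dimension. This order refines the Bruhat order. Put $V_j=U_{w_0}\cup\cdots\cup U_{w_j}$, so that $Z$ is the union of the $V_j$. For $w=w_j$ and $\ell=\ell(w)$, properties (a) and (b) give a Zariski square, hence a pushout of spaces:
\begin{equation}
\label{eqn:square}
\begin{array}{ccc}
(\A^{\ell}\setminus 0)\times S_w&\longrightarrow&\A^{\ell}\times S_w\\
\downarrow&&\downarrow\\
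V_{j-1}&\longrightarrow&V_j.
\end{array}
\end{equation}
Since $Y$ is stable under $N_w$, intersecting with $Y$ gives the same square with $Y\cap S_w$ in place of $S_w$. By (b) and (c), the space $S_w$ is $\aone$-contractible, and so is $Y\cap S_w$ when $C_w\subset Y$. Induction now shows that $Y\to V_r$ is an $\aone$-weak equivalence, where $w_r$ is the last cell of $Y$.

The squares also show that all $V_j$ are connected. For $j>r$ we have $\ell\geq 3$, so $\A^\ell\setminus 0$ is simply connected. Then $V_{j-1}\to V_j$ induces an equivalence on spaces of maps to any $1$-truncated $\aone$-local space. Hence $\bpi_1(Y)\cong\bpi_1(Z)$. Taking $Y=\PP^2$ gives $\bpi_1(Z)=\gm$.

The torsor $\widetilde Z$ is trivial over each contractible space $U_w$. Pulling back \eqref{eqn:square}, we see that the cofiber of $\widetilde V_{j-1}\to\widetilde V_j$ is $T^\ell\wedge(\gm)_+$. Its reduced cohomology is $\bA_{-\ell}(k)\oplus\bA_{-\ell-1}(k)$, placed in degree $\ell$. Also, $\widetilde Y\simeq\widetilde V_r$ by (M5). The opposite cells belonging to cells of the same dimension are disjoint and closed in the relevant open set, so those cells can be attached simultaneously. This proves (ii), and shows that $H^i(\widetilde Z,\widetilde Y;\bA)=0$ for $i\leq n$. Both spaces are simply connected, so the relative Hurewicz theorem gives (i).
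\end{proof}

The torsor $\widetilde Z$ has degree $\pm1$ on the Schubert line. Its restriction to any quadric or projective space occurring below is therefore the usual punctured cone.

\subsection{Cones over quadrics}
For $N\geq 7$, let $\mathcal C_N$ be the punctured cone over the split projective quadric $Q^{N-2}$. It is simply connected by Proposition \ref{prop:cells}. With $x,y\in\A^n$, we use the equations $x\cdot y=0$ for $\mathcal C_{2n}$ and $x\cdot y+z^2=0$ for $\mathcal C_{2n+1}$.

\begin{lem}
\label{lem:odd}
For $n\geq 3$, the space $\mathcal C_{2n+1}$ is $(n-2)$-connected and $\bpi_{n-1}(\mathcal C_{2n+1})\cong\K^{MW}_n/h$. If $k$ is algebraically closed, then $\bpi_n(\mathcal C_{2n+1})$ is a torsion sheaf.
\end{lem}

\begin{proof}
The open set $x\neq 0$ is an affine space bundle over $\A^n\setminus 0$. Its reduced complement $\{x=0,\ z=0\}$ is a copy of $\A^n\setminus 0$ of codimension $n$. By (M3) and (M4), the cohomology of $\mathcal C_{2n+1}$ vanishes in degrees $0<i<n-1$, and there is an exact sequence
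\[
0\to H^{n-1}(\mathcal C_{2n+1},\bA)\to\bA_{-n}(k)\stackrel{\partial}{\longrightarrow}\bA_{-n}(k)\to H^n(\mathcal C_{2n+1},\bA)\to 0.
\]
To compute $\partial$, restrict to the transversal slice $y=(1,0,\ldots,0)$. This is an affine space with coordinates $z,x_2,\ldots,x_n$, on which $x=(-z^2,x_2,\ldots,x_n)$. The resulting self-map of $\A^n\setminus 0$ has degree $h$. Thus $\partial$ is multiplication by $h$, and (M1) and the Yoneda lemma give the first assertion.

Now let $k$ be algebraically closed, so that $h=2$, and let $\bA=\bpi_n(\mathcal C_{2n+1})\otimes\Q$. The exact sequence gives $H^n(\mathcal C_{2n+1},\bA)=0$. Since $\bpi_{n-1}$ is torsion, passing to the $(n-1)$-connected cover is a rational homology equivalence on stalks. Hence the same cohomology group equals $\Hom(\bpi_n(\mathcal C_{2n+1}),\bA)$, which forces $\bA=0$.
\end{proof}

For $m\geq 4$, let $Y_m$ be the union of $Q^{2m-2}$ and $\PP^m$, glued along a $\PP^{m-1}$ that is a maximal linear subspace of the first and a hyperplane in the second. Let $\widetilde Y_m$ be the corresponding union of $\mathcal C_{2m}$ and $\A^{m+1}\setminus 0$ along $\A^m\setminus 0$. These unions are pushouts of spaces, since a map from a smooth variety factors through one of the two components.

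\begin{lem}
\label{lem:even}
Let $m\geq 4$. The space $\mathcal C_{2m}$ is $(m-2)$-connected. Naturally in $\bA$, one has
\[
H^{m-1}(\widetilde Y_m,\bA)\cong\bA_{1-m}(k),\qquad
H^m(\widetilde Y_m,\bA)\cong H^m(\A^{m+1}\setminus 0,\bA),
\]
the second isomorphism being restriction.
\end{lem}

\begin{proof}
We may take the linear subspace to be $y=0$. The open set $x\neq 0$ of $\mathcal C_{2m}$ is a vector bundle with zero section $\A^m\setminus 0=\{y=0\}$. Its complement is a copy of $\A^m\setminus 0$ of codimension $m-1$. By excision and (M4),
\[
H^i(\widetilde Y_m,\A^{m+1}\setminus 0;\bA)=H^i(\mathcal C_{2m},\A^m\setminus 0;\bA)=H^{i-m+1}(\A^m\setminus 0,\bA_{1-m}).
\]
For $i\leq m+1$ this group is $\bA_{1-m}(k)$ if $i=m-1$, and zero otherwise. The assertions follow from the two long exact sequences, (M1) and (M3).
\end{proof}

\subsection{The exceptional diagrams}
\label{ss:diagrams}
The space $Z$ is described by a Dynkin diagram with a marked node. For $\Gr_G$ this is the extended diagram with its affine node marked. A proper subdiagram $J$ containing the marked node defines a Schubert variety $Z_J$, isomorphic to the flag variety of the marked diagram $J$. As sets, $Z_J\cap Z_{J'}=Z_{J\cap J'}$.

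By Bott's formula \cite{Bott}, the cells of $\Gr_G$ are counted by the series $\prod_e(1-q^e)^{-1}$, where $e$ runs through the exponents of $G$. The exponents of $F_4$ are $1,5,7,11$. Removing the terminal short node from its extended diagram leaves $B_4$, with the terminal long node marked. Comparing numbers of cells, we find that
\begin{equation}
\label{eqn:F4cells}
Q^7\subset\Gr_{F_4}\ \text{contains all cells of dimension at most }4.
\end{equation}

We also need five simply laced cases. Write $Z_5$ for the Cayley plane, the minuscule flag variety of $E_6$, of dimension $16$. Write $Z_6$ for the Freudenthal variety, the minuscule flag variety of $E_7$, of dimension $27$. Each diagram consists of a branch node and three arms. The marked node is the end of the first arm, which has $m-3$ nodes.
\[
\begin{array}{c|c|c|l}
Z&\text{arms}&m&\text{series counting the cells}\\ \hline
\Gr_{E_6}&(2,2,2)&5&(1-q)^{-1}(1-q^4)^{-1}(1-q^5)^{-1}\cdots\\
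\Gr_{E_7}&(3,3,1)&6&(1-q)^{-1}(1-q^5)^{-1}(1-q^7)^{-1}\cdots\\
\Gr_{E_8}&(5,2,1)&8&(1-q)^{-1}(1-q^7)^{-1}(1-q^{11})^{-1}\cdots\\
Z_5&(2,2,1)&5&(1+q+\cdots+q^8)(1+q^4+q^8)\\
Z_6&(3,2,1)&6&(1+q+\cdots+q^{13})(1+q^5)(1+q^9)
\end{array}
\]
The first arm, the branch node and its other two neighbors form a subdiagram $D_m$, whose Schubert variety is $Q^{2m-2}$. The first arm, the branch node and two nodes of the second arm form a subdiagram $A_m$, whose Schubert variety is $\PP^m$. Their union is $Y_m$. The quadric has two cells of dimension $m-1$ and one in each other dimension up to $2m-2$. The table therefore gives the following.

\begin{lem}
\label{lem:table}
In all five cases, $Q^{2m-2}$ contains the cells of $Z$ of dimension at most $m-1$. Except for $\Gr_{E_6}$, the union $Y_m$ contains the cells of dimension at most $m$. The variety $Z_6$ is a Schubert variety of $\Gr_{E_7}$ containing $Y_6$. \qed
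\end{lem}

\begin{prop}
\label{prop:simplylaced}
In all five cases, $\widetilde Z$ is $(m-2)$-connected, the map $\bpi_{m-1}(Q^{2m-2})\to\bpi_{m-1}(Z)$ is onto, and there is an epimorphism $\K^{MW}_{m-1}\to\bpi_{m-1}(Z)$. For $Z_5$ and $Z_6$ the latter is an isomorphism.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:cells} with $n=m-1$ to $Q^{2m-2}$ and to $Y_m$. Lemma \ref{lem:even} shows first that $\widetilde Z$ and $\widetilde Y_m$ are $(m-2)$-connected, and then that $\bpi_{m-1}(Y_m)\cong\K^{MW}_{m-1}$. For the last assertion, apply the same proposition to $Y_m$ with $n=m$.
\end{proof}

\subsection{The next sheaf for the two minuscule varieties}
The case of Theorem \ref{thmintro:splitting} in which rank and dimension agree requires one more homotopy sheaf, but only up to torsion. We use a theorem of Asok--Fasel--Hopkins \cite[\S 5]{AFH}: if $k$ is not formally real and $n\geq 3$, then $\A^n\setminus 0\to K(\Z(n),2n-1)$ induces isomorphisms on homotopy sheaves tensored with $\Q$.

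\begin{prop}
\label{prop:next}
Let $k$ be algebraically closed and let $m\in\{5,6\}$. Then $\bpi_m(Z_m)_{-j}(k)$ is torsion for every $j\geq m$.
\end{prop}

\begin{proof}
Put $Z=Z_m$. We first show that $H^m(\widetilde Z,\bA)=0$ for uniquely divisible $\bA$. By Proposition \ref{prop:cells}(ii) and Lemma \ref{lem:even}, restriction to $\A^{m+1}\setminus 0$ identifies this group with the kernel of a natural map
\[
\Hom(\K^{MW}_{m+1},\bA)\longrightarrow\bigoplus_w\Hom(\K^{MW}_{m+1}\oplus\K^{MW}_{m+2},\bA).
\]
By the Yoneda lemma, the map is given by elements $n_w\in\K^{MW}_0(k)=\Z$ and by elements of $\K^{MW}_{-1}(k)=\Z/2$. The latter act as zero on uniquely divisible coefficients. It suffices to show that some $n_w$ is non-zero.

Suppose that all $n_w$ vanish, and take $\bA=\K^M_{m+1}\otimes\Q$. Then some class in $H^m(\widetilde Z,\bA)$ has non-zero restriction to $\A^{m+1}\setminus 0$. Consider the Gysin sequence
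\[
H^m(\widetilde Z,\bA)\longrightarrow CH^m(Z)_{\Q}\longrightarrow CH^{m+1}(Z)_{\Q},
\]
whose second map is multiplication by the hyperplane class, up to sign. It is compatible with restriction to $\PP^m$, where the first map is an isomorphism. Our class thus yields a non-zero element of $CH^m(Z)_{\Q}$ killed by the hyperplane class. But $CH^*(Z)$ is the cohomology ring of the corresponding complex flag variety, and $2m<\dim Z$. This contradicts the hard Lefschetz theorem.

By Proposition \ref{prop:simplylaced} and (M2), there is a map $T^{m-1}\to\Lmot\widetilde Z$ inducing an isomorphism on $\bpi_{m-1}$. Let $\bC$ be its cokernel on $\bpi_m$. The relative Hurewicz theorem embeds $\Hom(\bC,\bA)$ in $H^m(\widetilde Z,\bA)$. Taking $\bA=\bC\otimes\Q$, we see that $\bC$ is torsion.

It remains to treat $\bpi_m(T^{m-1})$. By Morel's Freudenthal theorem \cite[Theorem 6.61]{Morel}, it is a quotient of $\bpi_{m-1}(\A^{m-1}\setminus 0)$. Rationally, the latter is $\bH^{m-2}(\Z(m-1))\otimes\Q$, whose $j$-fold contraction vanishes for $j\geq m$.
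\end{proof}

\section{Homotopy sheaves of the exceptional groups}
\label{s:exceptional}
We now combine the two preceding sections. For $F_4$ we determine the first non-zero homotopy sheaf of $\F_G$. In type $E$ we determine how much of the first sheaves comes from a Levi subgroup.

\subsection{The group $F_4$}

\begin{thm}
\label{thm:F4}
The space $\F_{F_4}$ is $3$-connected, and $\bpi_4(\F_{F_4})\cong\K^{MW}_5/h$. If $k$ is algebraically closed, then $\bpi_5(\F_{F_4})_{-1}$ is a torsion sheaf.
\end{thm}

\begin{proof}
By \eqref{eqn:F4cells}, Proposition \ref{prop:cells} and Lemma \ref{lem:odd} with $n=4$, we have
\[
\bpi_2(\Gr_{F_4})=0,\qquad \bpi_3(\Gr_{F_4})\cong\K^{MW}_4/h,
\]
and $\bpi_4(\Gr_{F_4})$ is a quotient of $\bpi_4(\mathcal C_9)$. Proposition \ref{prop:F} and Lemma \ref{lem:detect} give the connectivity. The assertion about torsion follows from Lemma \ref{lem:odd}.

Put $\bpi=\bpi_4(\F_{F_4})$. By (M2), the projection $\K^{MW}_4\to\K^{MW}_4/h\cong\bpi_{-1}$ is the contraction of a unique morphism $\K^{MW}_5\to\bpi$. Its composite with multiplication by $h$ has zero contraction, so is zero. We obtain a morphism $u:\K^{MW}_5/h\to\bpi$ whose contraction is an isomorphism.

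By Lemma \ref{lem:detect}, $u$ is onto. Its kernel $\bA$ is birational, so $\Ext^1(\bpi,\bA)=0$ by the same lemma. Thus $\bA$ is a direct summand of $\K^{MW}_5/h$, and in particular a quotient of $\K^{MW}_5$. Since $\Hom(\K^{MW}_5,\bA)=\bA_{-5}(k)=0$, we conclude that $\bA=0$.
\end{proof}

Theorem \ref{thmintro:F4} follows from the long exact sequence of $c$.

\begin{ex}
The smooth split affine quadric of dimension $8$ is $\aone$-weakly equivalent to $T^4$ \cite{ADF}. Generically split Albert algebras on it are therefore classified by $\bpi_4(BF_4)_{-4}(k)=\K^{MW}_1(k)/h$. In characteristic different from $2$, this is the fundamental ideal of the Witt ring of $k$. All these algebras have $c=0$.
\end{ex}

\subsection{Levi subgroups in type $E$}
For $G=E_6,E_7,E_8$, let $m=5,6,8$ as in Subsection \ref{ss:diagrams}. We choose a subgroup $L$ in each case.

For $E_6$ and $E_7$, regard the nodes of the extended diagram as roots of $G$, the affine node being the lowest root. Let $L\cong Spin_{2m}$ be the subgroup corresponding to the subdiagram $D_m$ of Subsection \ref{ss:diagrams}. A symmetry of the extended diagram induced by the Weyl group carries that subdiagram into the ordinary diagram. Hence $L$ is the derived group of a Levi subgroup of a maximal parabolic subgroup. For $E_6$ the associated flag variety is $Z_5$.

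For $E_8$, let $L=SL_8$ be the derived group of the Levi subgroup of type $A_7$.

\begin{prop}
\label{prop:E}
The space $\F_G$ is $(m-1)$-connected, and there is an epimorphism $u:\K^{MW}_m\to\bpi_m(\F_G)$. Let $\bC^i$ be the cokernel of $\bpi_i(\F_L)\to\bpi_i(\F_G)$.
\begin{enumerate}[i)]
\item For $E_6$ and $E_7$, one has $\bC^m=0$.
\item For $E_6$ and $E_7$, if $k$ is algebraically closed, then $(\bC^{m+1})_{-m-1}(k)$ is torsion.
\item For $E_8$, if $k$ is algebraically closed, then $(\bC^8)_{-8}(k)$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
The connectivity follows from Propositions \ref{prop:F} and \ref{prop:simplylaced} and Lemma \ref{lem:detect}. The epimorphism $\K^{MW}_{m-1}\to\bpi_{m-1}(\Gr_G)$ is the contraction of a morphism $u$, which is onto by the same lemma.

(i) The quadric $Q^{2m-2}\subset\Gr_G$ is the orbit of the base point under the group generated by the affine root subgroups of the subdiagram $D_m$. These lie in the loop group of $L$. The inclusion of the quadric therefore factors through the closed immersion $\Gr_L\to\Gr_G$. By Proposition \ref{prop:simplylaced}, the map $\bpi_{m-1}(\Gr_L)\to\bpi_{m-1}(\Gr_G)$ is onto. It is the contraction of $\bpi_m(\F_L)\to\bpi_m(\F_G)$, so Lemma \ref{lem:detect} applies.

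(ii) For $E_6$, Proposition \ref{prop:F} and the fiber sequence \eqref{eqn:fiber} embed $(\bC^6)_{-6}$ in
\[
\bpi_5(G/L)_{-6}=\bpi_5(Z_5)_{-6}.
\]
For $E_7$, the sheaf $(\bC^7)_{-7}$ is a quotient of $\bpi_6(\Gr_{E_7})_{-6}$. This in turn is a quotient of $\bpi_6(Z_6)_{-6}$, by Lemma \ref{lem:table} and Proposition \ref{prop:cells}. In both cases Proposition \ref{prop:next} gives the result.

(iii) By Proposition \ref{prop:F}, the group in question is the cokernel of
\[
[T^8,BSL_8]_{\aone}\longrightarrow[T^8,BE_8]_{\aone}.
\]
Through $u$, the target is a quotient of $\K^{MW}_0(k)=\Z$. It suffices to find an element of infinite order in the image.

Let $\beta$ generate $\widetilde K_0(T^8)=\Z$. Since $SL_{r+1}/SL_r\simeq\A^{r+1}\setminus 0$, the map $\bpi_8(BSL_8)\to\bpi_8(BSL)$ is onto. There is thus a map $T^8\to BSL_8$ under which the standard representation $V$ has class $8+\beta$. We have $\beta^2=0$ and $\psi^j\beta=j^8\beta$. Hence $\beta$ is self-dual and $\lambda^j\beta=(-1)^{j-1}j^7\beta$. The reduced classes of $V\otimes V^*$, $\Lambda^2V$ and $\Lambda^3V$ are therefore
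\[
16\beta,\qquad(8-2^7)\beta=-120\beta,\qquad(28-8\cdot2^7+3^7)\beta=1191\beta.
\]
In the representation ring of $SL_8$, the adjoint representation of $E_8$ is the sum of $V\otimes V^*$, of $V$, $\Lambda^2V$ and $\Lambda^3V$, and of the duals of the last three. Its reduced class is
\[
\bigl(16+2(1-120+1191)\bigr)\beta=2160\,\beta\neq0.
\]
The adjoint representation induces a homomorphism $[T^8,BE_8]_{\aone}\to\widetilde K_0(T^8)$, so our element has infinite order.
\end{proof}

\section{Obstruction theory and reduction of the structure group}
\label{s:obstruction}
We now prove the theorems on torsors stated in the introduction. Throughout, $X$ is a smooth affine variety of dimension $d$, and we identify generically trivial $G$-torsors on $X$ with elements of $[X,BG]_{\aone}$. We use Moore--Postnikov factorizations in the form given in \cite[Appendix B]{Morel} and \cite[\S 6.1]{AFSplitting}. All our base spaces are simply connected, so no twisted coefficients occur.

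\subsection{Comparing two Moore--Postnikov towers}
\label{ss:towers}
Let $G$ be as in Subsection \ref{ss:c}. Factor $c$ through spaces $BG^{(i)}$, where $BG^{(1)}=K(\Z(2),4)$ and $BG^{(i)}\to BG^{(i-1)}$ is a principal fibration with fiber $K(\bpi_i(\F_G),i)$. We need two properties of this tower.
\begin{enumerate}[a)]
\item The group $H^i(X,\bpi_i(\F_G))$ acts on $[X,BG^{(i)}]_{\aone}$, and its orbits are the non-empty fibers of the map to $[X,BG^{(i-1)}]_{\aone}$.
\item The map $[X,BG]_{\aone}\to[X,BG^{(i)}]_{\aone}$ is surjective for $i\geq d-1$ and bijective for $i\geq d$.
\end{enumerate}
Property (b) holds because $X$ has Nisnevich cohomological dimension at most $d$. The towers and the actions are functorial for the inclusions $L\subset G$ of Subsection \ref{ss:c}.

\begin{lem}
\label{lem:compare}
Suppose that $\F_G$ is $(m-1)$-connected and that $d\leq m+1$. Suppose also that $c:H^1_{\Nis}(X,L)\to CH^2(X)$ is onto, and that
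\[
H^i(X,\bpi_i(\F_L))\longrightarrow H^i(X,\bpi_i(\F_G))
\]
is onto for $m\leq i\leq d$. Then $H^1_{\Nis}(X,L)\to H^1_{\Nis}(X,G)$ is onto.
\end{lem}

\begin{proof}
Let $\xi\in H^1_{\Nis}(X,G)$. As $BG^{(m-1)}=K(\Z(2),4)$, there is an $L$-torsor whose image agrees with $\xi$ at stage $m-1$. Suppose that $m\leq i\leq d$ and that the image of an $L$-torsor $\zeta$ agrees with $\xi$ at stage $i-1$. By (a), the two classes at stage $i$ differ by an element of $H^i(X,\bpi_i(\F_G))$. Lift that element to $H^i(X,\bpi_i(\F_L))$ and let it act on the class of $\zeta$ in $[X,BL^{(i)}]_{\aone}$. Since $i\geq d-1$, the result comes from an $L$-torsor by (b). Its image agrees with $\xi$ at stage $i$. Once a stage $i\geq d$ is reached, (b) shows that the image is $\xi$.
\end{proof}

\begin{lem}
\label{lem:realize}
Let $r\geq 3$. The map $c_2:H^1_{\Nis}(X,SL_r)\to CH^2(X)$ is onto if $d\leq r$. If $k$ is algebraically closed, it is onto for $d=r+1$ as well.
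\end{lem}

\begin{proof}
The structure sheaf of a subvariety $W$ of codimension $p$ has $c_i=0$ for $0<i<p$ and $c_p=(-1)^{p-1}(p-1)!\,[W]$ \cite[Example 15.3.1]{Fulton}. Each class in $CH^2(X)$ is therefore $c_2(\alpha)$ for some $\alpha\in K_0(X)$ of rank zero with trivial determinant. If $d\leq r$, Serre's theorem represents $\alpha+r$ by a vector bundle.

Let $k$ be algebraically closed and $d=r+1$. Since $CH^d(X)$ is divisible, we can add classes of closed points to $\alpha$ so that $c_d(\alpha)=0$. This changes neither $c_1$ nor $c_2$. A bundle of rank $d$ representing $\alpha+d$ then has a trivial summand of rank one by Murthy's theorem \cite{Murthy}.
\end{proof}

\subsection{The classical groups and $G_2$}
\label{ss:classical}

\begin{proof}[Proof of Theorem \ref{thmintro:splitting} in types $A$, $B$, $C$, $D$ and $G_2$]
Type $A$ is Serre's theorem. In the other types we apply obstruction theory to \eqref{eqn:fiber}. When $G/L$ is simply connected, the obstructions lie in $H^{i+1}(X,\bpi_i(G/L))$.

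In type $C_n$ with $n\geq 2$, take $G/P=\PP^{2n-1}$. Then $G/L$ is $(2n-2)$-connected, and there is no obstruction for $d\leq n$. In type $G_2$, take $G/P=Q^5$. Then $G/L\simeq\mathcal C_7$ is simply connected, and there is no obstruction for $d\leq 2$.

In types $B_n$ with $n\geq3$ and $D_n$ with $n\geq 4$, take $G/P$ to be the quadric. By Lemmas \ref{lem:odd} and \ref{lem:even}, $G/L$ is $(n-2)$-connected, which proves (i). In type $B_n$ with $d=n$, the only obstruction lies in $H^n(X,\K^{MW}_n/h)$. For algebraically closed $k$ we have $(\K^{MW}_n/h)_{-n}(k)=\Z/2$, so this group vanishes by Lemma \ref{lem:top}.
\end{proof}

\subsection{Albert algebras}
\label{ss:albert}

\begin{proof}[Proof of Theorem \ref{thmintro:albert}, and of Theorem \ref{thmintro:splitting} in type $F_4$]
Assume that $d\leq 3$, or that $k$ is algebraically closed and $d\leq 5$. Let $Spin_7\subset F_4$ be the derived group of the Levi subgroup of type $B_3$. Its long roots generate a subgroup $SL_4$. By Lemma \ref{lem:realize}, every element of $CH^2(X)$ is the class $c$ of an $F_4$-torsor induced from $SL_4$.

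By Theorem \ref{thm:F4} and Subsection \ref{ss:towers}, the map $c$ is injective provided that
\[
H^4(X,\K^{MW}_5/h)=0\qquad\text{and}\qquad H^5(X,\bpi_5(\F_{F_4}))=0.
\]
Both groups vanish if $d\leq 3$. For algebraically closed $k$ and $d\leq5$, the first vanishes by Lemma \ref{lem:I5}. The second vanishes for reasons of dimension if $d\leq 4$, and by Theorem \ref{thm:F4} and Lemma \ref{lem:top} if $d=5$.

Thus $c$ is bijective. It also follows that every generically trivial $F_4$-torsor on $X$ is induced from $SL_4$, and hence from a generically trivial $Spin_7$-torsor.
\end{proof}

\subsection{The groups $E_6$, $E_7$ and $E_8$}
\label{ss:typeE}

\begin{proof}[Proof of Theorem \ref{thmintro:splitting} in type $E$]
We verify the hypotheses of Lemma \ref{lem:compare} for the subgroup $L$ of Proposition \ref{prop:E}.

Let $G=E_8$, so that $n=m=8$ and $L=SL_8$. Lemma \ref{lem:realize} gives the surjectivity of $c$. If $d\leq 7$, nothing more is needed. If $d=8$, the functor $H^8(X,-)$ is right exact, so the relevant cokernel is $H^8(X,\bC^8)$. For algebraically closed $k$ it vanishes by Proposition \ref{prop:E}(iii) and Lemma \ref{lem:top}.

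Let $G=E_6$ or $E_7$, so that $n=m+1$ and $L=Spin_{2m}$ contains $SL_m$. Under either hypothesis of the theorem, Lemma \ref{lem:realize} with $r=m$ gives the surjectivity of $c$. If $d\leq m$, then $H^m(X,-)$ is right exact, and Proposition \ref{prop:E}(i) completes the argument.

There remains the case where $k$ is algebraically closed and $d=m+1$. In degree $m+1$ the cokernel is $H^{m+1}(X,\bC^{m+1})$, which vanishes by Proposition \ref{prop:E}(ii) and Lemma \ref{lem:top}. In degree $m$, consider the epimorphism $u:\K^{MW}_m\to\bpi_m(\F_G)$. By Proposition \ref{prop:E}(i) and the projectivity of $\K^{MW}_m$, it factors through $\bpi_m(\F_L)$. It is therefore enough to show that $u$ is onto on $H^m(X,-)$. Let $\bA$ be its kernel. Then
\[
\bA_{-m-1}(k)\subset\K^{MW}_{-1}(k)=W(k)=\Z/2.
\]
Lemma \ref{lem:top} gives $H^{m+1}(X,\bA)=0$, and the long exact sequence gives the required surjectivity.
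\end{proof}

\subsection{Sharpness of the general bound}
We finish by showing that the inequality in Theorem \ref{thmintro:splitting}(i) cannot be replaced by $n\geq d$.

\begin{ex}
\label{ex:sharp}
Let $n\geq4$ be even, and let $X$ be the real affine quadric $x_0^2+\cdots+x_n^2=1$. Give its tangent bundle $T_X$ the form induced by the sum of squares, and put
\[
q=T_X\perp n\langle-1\rangle.
\]
Since $T_X\perp\langle1\rangle\cong(n+1)\langle1\rangle$, the form $q$ defines a torsor under the split group $SO_{2n}$, and Witt cancellation shows that this torsor is generically trivial. The obstruction to lifting it to $Spin_{2n}$ is a generically trivial class in $H^2_{\text{\'et}}(X,\mu_2)$. It vanishes because $\operatorname{Pic}(X)=0$ and $\operatorname{Br}(X)$ injects into $\operatorname{Br}(\real(X))$. Any lift is generically trivial, since the spinor norm of a split form is surjective.

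A reduction of this lift to a proper parabolic subgroup would give a non-zero totally isotropic subbundle $W$ of $q$. Over $X(\real)=S^n$, the bundle $W$ projects injectively to each of the two definite summands. The tangent bundle of $S^n$ has non-zero Euler class, so it has no subbundle of rank strictly between $0$ and $n$. Hence $W$ has rank $n$. The two projections then trivialize the tangent bundle of $S^n$, which is impossible.
\end{ex}

\end{document}
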